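# Smooth subvarieties with Tannaka group $E_6$ are Fano surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth nondivisible subvariety of an abelian variety has Tannaka group $E_6$ if and only if it is the Fano surface of lines on a smooth cubic threefold. Krämer, Lehn and Maculan obtained this for subvarieties with ample normal bundle and of less than half the ambient dimension. We remove both hypotheses, and we allow immersions as well as embeddings. The larger range contains further examples: a six-dimensional family of Fano surfaces embeds in abelian fourfolds.

## 1. Introduction

Convolution of perverse sheaves attaches a reductive group to each subvariety of an abelian variety. For the Fano surface of a smooth cubic threefold in its Albanese variety, this group is $E_6$ [Krä16]. Krämer, Lehn and Maculan [KLM24] proved a converse under assumptions on positivity and dimension. We prove the converse for all smooth subvarieties. The main idea is to differentiate the $27$ zeros of a one-form with respect to the form. This gives $27$ quadratic forms that satisfy the linear relations among the weights of $E_6$, and they control the tangent spaces of the subvariety without any positivity assumption.

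### 1.1. Tannaka groups of immersed subvarieties

Let $A$ be a complex abelian variety of dimension $g$, and let $X$ be a smooth connected projective variety of dimension $d$. By an *immersion* we mean a morphism $f\colon X\to A$ that is unramified and birational onto its image, for instance a closed embedding. It is *nondivisible* if no nonzero translation preserves $f(X)$.

Modulo *negligible* objects, that is, perverse sheaves of Euler characteristic zero, $\delta_X=f_*\mathbb C_X[d]$ generates a Tannaka category under convolution [KW15]. We write $G\subset \mathrm{GL}(V)$ for its group and $G^*=[G^\circ,G^\circ]$. Here $\dim V=|\chi_{\rm top}(X)|$. If $f$ is nondivisible, then $V$ is an irreducible minuscule representation of $G^*$ [Krä22, cor. 1.10]. So $G^*\simeq E_6$ forces $\dim V=27$. Conversely, if $\dim V=27$, then $G^*$ is the image of one of
$$
\mathrm{SL}_{27},\qquad \mathrm{SL}_3\times \mathrm{SL}_9,\qquad \mathrm{SL}_3\times \mathrm{SL}_3\times \mathrm{SL}_3,\qquad E_6. \tag{1.1}
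$$

### 1.2. The classification

Our main result is the following (see section 6.3).

**Theorem A.** *For any immersion $f\colon X\to A$, the following are equivalent:*

1. *$f$ is nondivisible and $G^*\simeq E_6$.*
2. *$X$ is isomorphic to the Fano surface of lines on a smooth cubic threefold.*

*In this case the kernel of $\mathrm{Alb}(X)\to A$ has dimension at most one.*

The closest earlier results are [KLM24, th. 7.1 and cor. 7.2]. They treat embeddings with ample normal bundle and $d<g/2$, and embedded nondegenerate surfaces with $g\ge5$. Even for ample normal bundle, that paper leaves open the cases $(d,g)=(2,4),(4,6),(6,8)$. For immersions, Krämer and Maculan [KM25] excluded $E_6$ when the normal bundle is ample and $d<(g-1)/2$. We do not treat subvarieties whose normalization is singular or ramified.

### 1.3. Fano surfaces in abelian fourfolds

In the range of [KLM24], the map $\mathrm{Alb}(X)\to A$ is always an isogeny. This fails for $d=g/2$. Let $F$ be the Fano surface of a smooth cubic threefold $Y$, and put $J=\mathrm{Alb}(F)$. By [CG72, Bea82] we may view $Y$ in $\mathbb P(\mathrm{Lie}\,J)$ so that $x\in F$ corresponds to the line $\mathbb P(T_xF)$. Then $\Theta=F-F$ is a theta divisor with a triple point at the origin, where its tangent cone is $Y$. In section 7 we show:

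**Theorem B.** *Let $E\subset J$ be a closed subgroup of positive dimension. Then $F\to J/E$ is a closed embedding if and only if $E$ is an elliptic curve with*
$$\Theta\cdot E=3\qquad\text{and}\qquad [\mathrm{Lie}\,E]\notin Y.$$
*Such a curve exists on a six-dimensional family of cubic threefolds through the Fermat cubic. For the general member, $F\subset J/E$ has ample normal bundle.*

These smooth surfaces in abelian fourfolds have group $E_6$ by Theorem A.

### 1.4. Hodge numbers and Hessians

As in [KLM24], we start from the cocharacter that defines the Hodge decomposition. The estimates used there for
$$h^p=(-1)^{d-p}\chi(X,\Omega_X^p)$$
need an ample normal bundle. We replace them by the following (see section 2.2).

**Theorem C.** *If $f\colon X\to A$ is unramified and $f(X)$ has finite stabilizer, then $h^p>0$ for $0\le p\le d$.*

For $E_6$ this gives $d=2$ or $h^0\le3$. In the second case the quadratic forms of section 3 force codimension at most two, which is excluded by congruences for Chern numbers (section 4). For surfaces, the absence of a basic quartic invariant of $E_6$ shows that the irregularity is five (section 5). We then recover the cubic for $g=5$, and reduce $g=4$ to that case (section 6).

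**Conventions.** We put $\Omega(A)=H^0(A,\Omega^1_A)$ and $\mathbb P_A=\mathbb P(\Omega(A))$, where $\mathbb P$ denotes spaces of lines. The letter $B$ denotes an abelian subvariety of $A$. A form that pulls back to zero on an irreducible subvariety $Z$ vanishes on the abelian subvariety generated by $Z-Z$. A very general form vanishes on no $B\neq0$. We work over $\mathbb C$; Theorem A extends to algebraically closed fields of characteristic zero by [JKLM25, cor. 4.4].

## 2. Hodge numbers

In this section we prove Theorem C and draw its consequences for $E_6$.

### 2.1. Jump loci

Let $\mathrm{Char}(A)$ be the torus of rank one local systems on $A$. We use three standard facts. See [KW15, Sch15] for the first, and [GL91, Sim93, BuW15] for the others.

**(J1)** A perverse sheaf $P$ on $A$ has $H^i(A,P\otimes\mathbb L)=0$ for all $i\ne0$ and general $\mathbb L\in \mathrm{Char}(A)$.

**(J2)** The locus of $L\in\mathrm{Pic}^0(A)$ with $H^q(X,\Omega^p_X\otimes f^*L)\neq0$ is a finite union of translates of subvarieties $\mathrm{Pic}^0(A/B)$. Cup product with $v\in H^1(A,\mathcal O_A)$ on $H^\bullet(X,\Omega_X^p\otimes f^*L)$ is exact in degree $q$, unless $v$ is tangent to a component of this locus through $L$.

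**(J3)** The locus of $\mathbb L\in \mathrm{Char}(A)$ with $H^i(X,f^*\mathbb L)\ne0$ is a finite union of torsion translates of subtori $\mathrm{Char}(A/B)$. For unitary $\mathbb L$, cup product with $v\in H^1(A,\mathbb C)$ on $H^\bullet(X,f^*\mathbb L)$ is exact in degree $i$, unless $v$ is tangent to a component through $\mathbb L$.

### 2.2. Absence of gaps: Proof of Theorem C

For $L\in \mathrm{Pic}^0(A)$, let $\mathbb L$ be the unitary local system of $f^*L$, and put
$$M(L)=H^\bullet(X,\Omega_X^p\otimes f^*L)\subset H^\bullet(X,\mathbb L).$$
By (J1) we have $\dim M(L)=h^p$ for general $L$. Suppose $h^p=0$. The locus where $M(L)\neq0$ is then a proper subset containing $\mathcal O_A$. Choose one of its components, a translate of $\mathrm{Pic}^0(A/B)$ with $b=\dim B>0$, and a very general point $L$ on it.

Let $v_1,\dots,v_b$ span a complement of $H^1(\mathcal O_{A/B})$ in $H^1(\mathcal O_A)$. By (J2), every nonzero vector of their span makes $M(L)$ an exact complex. Hence $M(L)$ is a nonzero free module over the exterior algebra on the $v_i$ [AAH00]. In particular $\tau=v_1\cdots v_b\in H^{0,b}(A)$ acts nontrivially on $H^\bullet(X,\mathbb L)$. We show that it acts by zero.

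Let $\pi\colon X\to A/B$ be the projection. The decomposition theorem [SS] gives $R\pi_*\mathbb L[d]\simeq\bigoplus_j P_j[-j]$ with $P_j$ semisimple perverse. By (J1) and the choice of $L$,
$$H^{d+j}(X,\mathbb L)=H^0(A/B,P_j).$$
So it suffices to show that the morphisms $P_j\to P_{j+b}$ induced by $\tau$ vanish.

Let $Q\subset P_j$ be simple with support $Z$. Take $y\in Z$ general and put $D=\pi^{-1}(Z)$. A nonzero map $Q\to P_{j+b}$ is split injective, so we only need to see that $\tau$ kills the stalk $Q_y\subset H^\bullet(\pi^{-1}(y),\mathbb L)$. Since $Q$ is supported on $Z$, the elements of $Q_y$ are restrictions of classes with support in $D$, defined near the fiber.

Let $C$ be a connected component of $\pi^{-1}(y)$. If $\dim C<b$, then $\tau|_C=0$, because the mixed Hodge structure of $C$ only has types $(r,s)$ with $r,s\le \dim C$. Otherwise $D$ has dimension $\dim Z+b$ along an irreducible component of $C$. It is unramified over the preimage of $Z$ in $A$, which is smooth of that dimension over $y$, so it is étale there. Thus $C$ is smooth of dimension $b$, and $D$ is smooth near $C$. The codimension $k$ of $D$ along $C$ is positive, since $f(X)$ is not stable under $B$. A class with support in $D$ restricts on $C$ to a multiple of $c_k(N_{D/X})$, and
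$$c_k(N_{D/X})\cup\tau\in H^{k,k+b}(C)=0.$$
So $\tau$ kills $Q_y$, a contradiction. $\square$

### 2.3. Cocharacters of $E_6$

**Corollary 2.1.** *Let $f$ be a nondivisible immersion with $G^*\simeq E_6$. If $h^0\ge3$, then $(h^0,\dots,h^d)$ is one of*
$$(6,15,6),\qquad(3,6,9,6,3),\qquad(3,3,3,9,3,3,3).$$

These are also the rows found by computer in [KLM24, sect. 4.3].

*Proof.* By [KLM24, cor. 2.5 and 3.2], the Hodge decomposition of $V$ is defined by a cocharacter of the normalizer $\mathbb G_m\cdot E_6$ of $E_6$ in $\mathrm{GL}(V)$. Since $h^p=h^{d-p}$, we get a semisimple element $\xi\in\mathrm{Lie}\,E_6$ having the eigenvalue $p-d/2$ with multiplicity $h^p$. Take $\xi$ dominant, and let $a_1,\dots,a_6\in\mathbb Z_{\ge0}$ be the values of the simple roots on it, in Bourbaki's numbering.

We may assume that $V$ has highest weight $\varpi_1$. Counted with multiplicity, the three largest eigenvalues have successive differences $a_1,a_3$, and the three smallest have differences $a_6,a_5$. So these four numbers vanish. The eigenvalues are then $0$, nine times, and
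$$\pm a_4,\qquad \pm(a_2+a_4),\qquad\pm(a_2+2a_4),$$
three times each. Theorem C leaves only $(a_2,a_4)=(1,0),(0,1),(1,1)$. $\square$

## 3. The zeros of a general one-form

From here to the end of section 6.2, $f$ is a nondivisible immersion with $G^*\simeq E_6$. Translations do not change $G^*$, so after shrinking $A$ we assume that $f(X)-f(X)$ generates it. The $E_6$-invariant line in $V^{\otimes3}$ corresponds to a skyscraper sheaf [Krä22, lemma 3.5]. We translate $f$ so that this sheaf sits at the origin. Then $G=E_6$. Put $c=g-d$.

### 3.1. Weights

Let $\Lambda$ be the weight lattice and $\Sigma\subset\Lambda$ the set of weights of $V$. These have square length $4/3$. Two distinct weights are *incident* if their product is $-2/3$, and *skew* otherwise, in which case it is $1/3$. This is the configuration of the lines on a cubic surface, and we use the following properties.

- Two incident weights lie in a unique *triangle*, that is, a triple with sum zero. Every other weight is incident to one member of the triangle.
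- Each weight has ten incident neighbors, and they span $\Lambda_{\mathbb Q}$. Two skew weights have five common neighbors.
- Pairwise skew weights are linearly independent. Two triangles with a common member span a three-dimensional space containing no further weight. Hence any six weights span a space of dimension at least four.

The pairs $(x,[\omega])\in X\times\mathbb P_A$ such that $f^*\omega$ vanishes at $x$ form a projective bundle over $X$. Its projection to $\mathbb P_A$ is the Gauss map, of degree $27$. Let $U\subset \mathbb P_A$ be a dense open subset over which it is finite étale, and let $\widetilde U\to U$ be the Galois closure, with group $\Gamma$.

We recall [Krä22, th. 1.7]. For very general $\omega$, let $\Xi\subset A$ be the group generated by the images of its zeros. Then $\mathrm{Hom}(\Xi,\mathbb G_m)$ embeds in $G$, and $\Gamma$ acts on it through its normalizer. For any perverse sheaf in the Tannaka category, the multiplicity of $a\in\Xi$ in its representation is the multiplicity of its characteristic cycle at $(a,\omega)$.

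By nondivisibility, no two zeros differ by a torsion point. So, as in [Krä22, cor. 1.8], the identity component of $\mathrm{Hom}(\Xi,\mathbb G_m)$ has a maximal torus as its centralizer. Thus $\Gamma$ is a subgroup of the Weyl group, transitive on $\Sigma$, and the zeros define morphisms $x_\nu\colon\widetilde U\to X$ indexed by $\nu\in\Sigma$. Their composites with $f$, denoted by the same letters, extend to a $\Gamma$-equivariant homomorphism
$$\Lambda\longrightarrow \mathrm{Mor}(\widetilde U,A),\qquad\mu\longmapsto x_\mu .$$

**Lemma 3.1.** *If $\mu\ne0$ and $B\neq A$, then $x_\mu$ is not constant modulo $B$.*

*Proof.* The $\mu$ for which it is constant span a $\Gamma$-stable subspace of $\Lambda_{\mathbb Q}$, which is proper because $X$ generates $A$. So it suffices to show that a Sylow $3$-subgroup of $\Gamma$ acts irreducibly on $\Lambda_{\mathbb Q}$. This subgroup is transitive on $\Sigma$, and it fixes no nonzero vector because the weights sum to zero. Its irreducible constituents therefore have dimension $2$ or $6$. If there were three of dimension two, then $\Sigma$ would be an orthogonal product of three equilateral triangles. Such a set has at least three different distances, whereas $\Sigma$ has two. $\square$

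### 3.2. Hessians

We now work at a very general point of $\widetilde U$, lying over $[\omega]$. Locally $x_\mu$ is a function of $\omega$ with $\langle\omega,dx_\mu\rangle=0$. A lift of it to $\mathrm{Lie}\,A$ is therefore the gradient of $\langle\omega,x_\mu\rangle$. So
$$H_\mu(\eta,\eta')=\langle\eta',dx_\mu(\eta)\rangle$$
is a symmetric bilinear form on $\Omega(A)/\mathbb C\omega$, and it is linear in $\mu$. For $\nu\in\Sigma$ the map $x_\nu$ is a submersion to $X$. Hence $H_\nu$ has image and kernel
$$T_\nu=T_{x_\nu}X\subset\omega^\perp,\qquad N_\nu=T_\nu^\perp\subset\Omega(A)/\mathbb C\omega,$$
of dimensions $d$ and $c-1$.

**Lemma 3.2.** *If $x_\mu$ takes values in $f(X)$ and $\operatorname{rk}H_\mu\ge d$, then $\mu\in\Sigma$.*

*Proof.* The map $x_\mu$ dominates $f(X)$, and $\omega$ kills the image of its differential. So $x_\mu=x_\nu$ for some $\nu\in\Sigma$, and Lemma 3.1 gives $\mu=\nu$. $\square$

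### 3.3. Common kernels

The next result takes the place of ampleness. Its proof studies the focal locus of a congruence of linear spaces.

**Proposition 3.3.** *Let $\varnothing\ne\Sigma'\subset\Sigma$ have pointwise stabilizer $\Gamma'\subset\Gamma$. If $\bigcap_{\nu\in\Sigma'}N_\nu\ne0$, then there is $w\in\Gamma\smallsetminus\Gamma'$ with*
$$(1-w)\Lambda_{\mathbb Q}\cap\mathbb Q\Sigma'=0.$$

*Proof.* For $y=(y_\nu)\in X^{\Sigma'}$, let $C_y\subset\Omega(A)$ be the space of forms vanishing at all the $y_\nu$. These spaces form a vector bundle $C$ on a smooth dense open subset $S$ of the image of $\widetilde U\to X^{\Sigma'}$, and $2\le \operatorname{rk}C<g$. The projection $\psi\colon\mathbb P(C)\to\mathbb P_A$ is dominant and has finite fibers over $U$. So $\mathbb P(C)$ is birational to $\widetilde U/\Gamma'$.

The ramification divisor of $\psi$ has degree $g-\operatorname{rk}C>0$ on a line in $\mathbb P(C_y)$. Hence it has a component $R$ dominating $S$. Let $D$ be a prime divisor above $R$ on a smooth projective $\Gamma$-equivariant model of $\widetilde U$ over $\mathbb P_A$. All the $x_\mu$ extend to this model. For $0\ne\mu\in\mathbb Z\Sigma'$, the map $x_\mu$ factors through $S$, so by Lemma 3.1 the image $x_\mu(D)$ lies in no $B\ne A$. It therefore suffices to find $w\notin\Gamma'$ and $B\ne A$ with
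$$x_{\mu-w\mu}(D)\subset B\qquad\text{for all }\mu\in\Lambda. \tag{3.1}$$

If $\psi(R)$ has codimension one, then the inertia group of $D$ is not contained in $\Gamma'$, since $\psi$ is ramified along $R$. Its elements satisfy (3.1) with $B=0$.

Otherwise let $Z$ be a component of a very general fiber of $D\to\mathbb P_A$, lying over $[\omega_1]$, and put $m=\dim Z\geq 1$. Its image $Z'$ in $S$ also has dimension $m$. Let $B\neq A$ be the largest abelian subvariety on which $\omega_1$ vanishes, and put $b=\dim B$. Since $\omega_1$ vanishes at the points of each $x_\nu(Z)$, every $x_\mu(Z)$ lies in a coset of $B$. In particular $b>0$. As $\omega_1$ is very general in $\psi(R)$, we have $\psi(R)\subset\mathbb P_{A/B}$, so
$$m\ge (g-2)-(g-b-1)=b-1.$$

Now consider the pairs $(y,[\eta])\in Z'\times\mathbb P_B$ with $\eta\in C_y|_B$. If $\eta$ vanishes on no nonzero abelian subvariety of $B$, then it occurs in only finitely many pairs. Indeed, along a curve of such pairs each $y_\nu$ would trace out a subvariety of a coset of $B$ on which $\eta$ vanishes, hence a point. Such forms $\eta$ do occur, because $Z'$ contains a very general point $y$ of $S$. Therefore
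$$m+\dim\mathbb P(C_y|_B)\le b-1.$$
It follows that $m=b-1$, that $\psi(R)$ is dense in $\mathbb P_{A/B}$, and that $C_y|_B$ is a line. The resulting rational map $S\dashrightarrow\mathbb P_B$ is dominant on $Z'$.

Together with $\psi$, this map defines the lift of $\psi$ to the blowup of $\mathbb P_A$ along $\mathbb P_{A/B}$. So $R$ dominates the exceptional divisor $\mathbb P_{A/B}\times\mathbb P_B$, which is then birational to the quotient of $D$ by its decomposition group. Hence the quotient of $Z$ by its stabilizer in that group is birational to $\mathbb P_B$.

Some $x_\nu$ with $\nu\in\Sigma'$ is nonconstant on $Z$, and it cannot descend to $\mathbb P_B$. Thus some $w\notin\Gamma'$ preserves $Z$. Then $x_{\mu-w\mu}(Z)\subset B$ for all $\mu$. Since $Z$ is very general, (3.1) follows. $\square$

**Corollary 3.4.** *We have $\bigcap_{\nu\in\Sigma}N_\nu=0$. If $c\ge2$, then the number of distinct spaces $N_\nu$ is $9$ or $27$.*

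*Proof.* The first claim is the case $\Sigma'=\Sigma$. By transitivity the number in question divides $27$, and for $c\ge2$ it is not one.

Suppose it is three. Then $\Gamma$ permutes three blocks $\Sigma_1,\Sigma_2,\Sigma_3$ of nine weights, whose spans have a common dimension $r\ge4$. Applied to $\Sigma_1$, the proposition gives $w$ with $w\Sigma_1\neq\Sigma_1$ and $\operatorname{rk}(1-w)\le6-r\le2$. So $w$ is a product of at most two reflections [Car72, lemma 2]. It is a reflection, a product of two commuting reflections, or a rotation of order three, and it fixes $15$, $7$ or $9$ weights respectively.

As $w$ fixes a weight, it preserves one block, say $\Sigma_3$, and exchanges the other two. Only the second case remains, and then $r=4$. The seven fixed weights span $\mathbb Q\Sigma_3$, so $w$ fixes all nine weights of $\Sigma_3$. This is a contradiction. $\square$

### 3.4. Restrictions of the Hessians

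**Lemma 3.5.** *Suppose $c\ge2$.*

1. *For each $\nu\in\Sigma$, some $H_\mu$ is nonzero on $N_\nu$.*
2. *Let $M$ be either $\sum_\nu N_\nu$, or the image of $\Omega(A/B)$ in $\Omega(A)/\mathbb C\omega$ for some $0\neq B\ne A$. Then $H_\nu|_M\ne0$ for all $\nu\in\Sigma$. If the spaces $M\cap N_\nu$ have codimension at most one in $M$, then $\dim M=1$.*

*Proof.* Suppose that $\eta\in\Omega(A)$ satisfies $H_\mu(\eta,\eta)=0$ for all $\mu$ along the line $\omega+t\eta$. The velocity of $x_\mu$ along this line is killed by $\omega+t\eta$ and by $\eta$, hence by $\omega$. So $\omega$ vanishes on the algebraic curve traced out by $x_\mu$. Since $\omega$ is very general, $x_\mu$ is constant along the line, and Corollary 3.4 gives $\eta\in\mathbb C\omega$.

Any vanishing at our very general point holds identically on $\widetilde U$. A form $\eta\in N_\nu$ stays in $N_\nu$ along the line $\omega+t\eta$, so (1) follows. In the same way, the $H_\mu$ do not all vanish on $\Omega(A/B)$.

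In both cases of (2), the space $M$ depends only on $\omega$. Transitivity therefore gives $H_\nu|_M\ne0$ for every $\nu$. Under the last hypothesis, $H_\nu|_M$ has rank one and kernel $M\cap N_\nu$. Three symmetric forms of rank one with sum zero are proportional. So this kernel is constant on triangles, hence independent of $\nu$, hence zero by Corollary 3.4. $\square$

## 4. Reduction to surfaces

We now bound $h^0$ from below in terms of the tangent spaces $T_\nu$.

**Proposition 4.1.** *If $c=2$, then $h^0\ge3$. If $c\ge3$, then $h^0\geq4$.*

*Proof.* Since $f^*\omega$ has finitely many zeros, the complex $(H^0(X,\Omega^\bullet_X),\omega\wedge)$ is exact except in degree $d$ [GL87, prop. 3.4]. Its cohomology there has dimension $h^0$. The evaluation of $\bigwedge^d\Omega(A)$ at the zeros of $\omega$ factors through this cohomology. So the Plücker points of the $T_\nu$, or equivalently of the $N_\nu$, span a projective space $\Pi$ of dimension less than $h^0$.

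Put $M=\sum N_\nu$. By Corollary 3.4 and Lemma 3.5, each $N_\nu$ has codimension at least two in $M$. For $c=2$ we have $\Pi=\mathbb P(M)$, and the claim follows.

Suppose now that $c\ge3$ and $\dim\Pi\le2$. The intersection of $\Pi$ with the Grassmannian is cut out by quadrics, which leaves four cases.

- It is all of $\Pi$. Then the $N_\nu$ either share a subspace of dimension $c-2>0$ or have codimension at most one in $M$. Both possibilities have been excluded.
- It consists of at most four points. This contradicts Corollary 3.4.
- It is a pair of lines, or a line and a point. The monodromy permutes the two components and is transitive on the $N_\nu$, which span $\Pi$. This would divide the $27$ weights into two equal parts.
- It is a smooth conic. The tautological subbundle has degree $-2$ on it, and has no trivial summand because $\bigcap N_\nu=0$. Its rank is at least two, so it is $\mathcal O(-1)^{\oplus 2}$.

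In the last case $\dim M\ge4$ gives $M=\mathbb C^2\otimes\mathbb C^2$, with $N_\nu=\ker(l_\nu)\otimes\mathbb C^2$ for linear forms $l_\nu$. Thus $H_\nu|_M=l_\nu^2\otimes q_\nu$, where $q_\nu\ne0$ by Lemma 3.5. If the $l_\nu$ of a triangle were not all proportional, one of their squares would lie outside the span of the other two, and its $q_\nu$ would vanish. So all the $N_\nu$ coincide, a contradiction. $\square$

**Corollary 4.2.** *The variety $X$ is a surface with $\chi(\mathcal O_X)=6$, $c_2(X)=27$ and $K_X^2=45$. Moreover $g\ge4$.*

*Proof.* For $c=1$, Riemann–Roch gives $27=(d+1)!\,h^0$, which is impossible. So $c\ge2$ and $h^0\ge3$, and Corollary 2.1 applies. By Noether's formula it remains to exclude $d=4$ and $d=6$. In both cases $h^0=3$, hence $c=2$.

For even $d$, the identity of Libgober and Wood [LW90] reads
$$\sum_p h^p\,(p-d/2)^2=\frac d{12}\,c_d+\frac16\,c_1c_{d-1}.$$
The left side is $36$, respectively $84$. So $c_1c_{d-1}$ is $162$, respectively $423$. Let $a,b$ be the Chern roots of the normal bundle. From $c(T_X)=(1+a)^{-1}(1+b)^{-1}$, the $d$-th power sum of the Chern roots of $X$ is
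$$s_d(X)=-(a^d+b^d)=c_1c_{d-1}-2c_d,$$
which equals $108$, respectively $369$. By Milnor's theorem, $s_d(X)$ is divisible by $d+1$ whenever $d+1$ is prime [Sto68, ch. VII]. But $5\nmid108$ and $7\nmid369$. $\square$

## 5. The irregularity

In this section we compute Betti numbers from the characteristic classes of a principal $E_6$-bundle. The bundle is built from the derivative complexes used in [GL87, LP10], and is an infinitesimal version of the Fourier–Mukai principal bundle of [Krä22]. Let $P_{\rm ad}$ be the simple perverse sheaf attached to the adjoint representation.

**Proposition 5.1.** *We have $h^0(X,\Omega^1_X)=5$, so $g\in\{4,5\}$. If $g=4$, then $\dim H^{-3}(A,P_{\rm ad})=2$.*

*Proof.* Fix a unitary $\mathbb L\in\mathrm{Char}(A)$. For a constructible complex $P$, cup product defines a complex $C(P)$ on $\mathbb P=\mathbb P(H^1(A,\mathbb C))$ with terms
$$C^i(P)=H^i(A,P\otimes\mathbb L)\otimes\mathcal O(i).$$
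By the Künneth formula, $C$ takes convolutions to tensor products, compatibly with associativity and commutativity.

Let $\mathbb P^\circ$ be the open set where the fibers of $C(\delta_X)$ have cohomology only in degree zero. On it the same holds for any direct summand $P$ of a convolution power of $\delta_X$. So $\mathcal H^0C(P)$ is a vector bundle of rank $\chi(A,P)$ there, and it vanishes if $P$ is negligible. Every irreducible representation of $E_6$ occurs in a tensor power of $V$. We thus obtain a tensor functor from $\mathrm{Rep}(E_6)$ to vector bundles, that is, a principal $E_6$-bundle on $\mathbb P^\circ$. The $j$-th power sum of the Chern roots of $\mathcal H^0C(P)$ is the $j$-th power of the hyperplane class times
$$p_j(P)=\sum_i(-1)^i\,i^j\dim H^i(A,P\otimes\mathbb L).$$

The basic invariants of $E_6$ have degrees $2,5,6,8,9,12$. This gives the following relations between the traces $p_j$ and $p'_j$ of $j$-th powers on $V$ and on the adjoint representation:
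$$12p_4=p_2^2,\qquad p_2'=4p_2,\qquad p_4'=\tfrac12p_2^2,\qquad p_6'=\tfrac5{36}p_2^3-6p_6. \tag{5.1}$$
The coefficients are fixed by evaluating at $\varpi_2^\vee$ and $\varpi_1^\vee+\varpi_6^\vee$. These grade $V$ as $(6,15,6)$ and $(1,8,9,8,1)$, and the adjoint representation as $(1,20,36,20,1)$ and $(8,16,30,16,8)$.

Next we estimate $\mathbb P^\circ$. Consider a component of one of the loci in (J3) with $i\neq2$, a translate of $\mathrm{Char}(A/B)$. If $X\to A/B$ were generically finite onto its image, it would be semismall, and (J1) would give a contradiction. So the image of $T_\nu$ in $\mathrm{Lie}(A/B)$ has dimension at most one, and Lemma 3.5 gives $\dim A/B\le1$. By (J3), the complement of $\mathbb P^\circ$ lies in finitely many lines. Since $\dim\mathbb P\ge7$, the set $\mathbb P^\circ$ contains a $\mathbb P^4$.

Put $b_i=\dim H^i(X,f^*\mathbb L)$, so that $b_i=b_{4-i}$. On this $\mathbb P^4$, the first relation in (5.1) becomes
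$$12\,(32b_0-2b_1)=(8b_0-2b_1)^2.$$
For $b_0=1$ it gives $b_1=10$, which is the first claim. For $b_0=0$ it gives $b_1=0$. Only finitely many $\mathbb L$ become trivial on $X$, so the loci in (J3) with $i\ne2$ are finite. Hence $\mathbb P^\circ=\mathbb P$.

Now let $g=4$ and take $\mathbb L$ trivial. Then $(p_2,p_6)=(-12,108)$, and (5.1) gives $(p'_2,p'_4,p'_6)=(-48,72,-888)$. The numbers $\beta_i=\dim H^i(A,P_{\rm ad})$ satisfy $\beta_i=\beta_{-i}$ by hard Lefschetz. They vanish for $|i|\ge4$, since $P_{\rm ad}$ is simple and nonconstant. Using the polynomial $i^2(i^2-1)(i^2-4)$, we find
$$-720\,\beta_{3}=p_6'-5p_4'+4p_2'=-1440. \qquad\square$$

## 6. Surfaces with Tannaka group $E_6$

We now identify $X$, treating the two values of $g$ in turn.

### 6.1. The cubic threefold

**Proposition 6.1.** *If $g=5$, then $X$ is the Fano surface of a smooth cubic threefold.*

Write $\ell_x=\mathbb P(T_xX)\subset\mathbb P(\mathrm{Lie}\,A)=\mathbb P^4$. The lines $\ell_\nu=\mathbb P(T_\nu)$ lie in the hyperplane $\mathbb P(\omega^\perp)$.

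**Lemma 6.2.** *The $27$ lines $\ell_\nu$ are distinct, the lines of a triangle are coplanar, and some two of the lines are disjoint.*

*Proof.* The lines are not all coplanar by Corollary 3.4, and not all concurrent by Lemma 3.5. So two of them are disjoint.

If $\mu,\nu$ are incident, then $H_\mu+H_\nu$ has rank two. So $\ell_\mu$ meets $\ell_\nu$, and the third line of the triangle lies in their span. If $\ell_\mu=\ell_\nu$, then the whole triangle has this line, which therefore meets all the others. By transitivity any two lines would meet. Thus incident weights have distinct lines.

If the lines are not all distinct, then by Corollary 3.4 each belongs to three pairwise skew weights. Two disjoint lines $\mathbb P(T')$ and $\mathbb P(T'')$ then give six pairwise skew weights, which form a basis of $\Lambda_{\mathbb Q}$. So every $H_\nu$ lies in $\mathrm{Sym}^2T'\oplus \mathrm{Sym}^2T''$. For the other $21$ weights, both components have rank one. These weights contain a triangle, because the six weights lie in only $30$ of the $45$ triangles. On this triangle the components in each summand are proportional, so its three lines coincide. This is a contradiction. $\square$

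*Proof of Proposition 6.1.* For incident $\mu,\nu$, the map $(x_\mu,x_\nu)\colon\widetilde U\to X\times X$ has rank $\dim(T_\mu+T_\nu)=3$. Let $\mathcal D$ be the reduced divisor formed by the closures of these images, and let $D_x\subset X$ be its fiber over a general point $x$. For $y\in D_x$, the lines $\ell_x$ and $\ell_y$ meet.

If $\ell_\mu$ and $\ell_\nu$ are disjoint, then $(x_\mu,x_\nu)$ is dominant. Every component of $\mathcal D$ dominates both factors, so $D_{x_\mu}$ and $D_{x_\nu}$ have no common component. They share the five points given by the common neighbors of $\mu$ and $\nu$. Hence $D_x^2\ge5$. As $K_X$ is ample with $K_X^2=45$, the Hodge index theorem gives
$$K_X\cdot D_x\ge15.$$

Take $x=x_\nu$. The form $H_\mu+H_\nu$ has rank at least two for all $\mu\in\Sigma$, because the lines are distinct. If $x_\mu\in D_x$, then $x_{-\mu-\nu}$ takes values in $f(X)$, so $\mu$ is incident to $\nu$ by Lemma 3.2. Thus $x\notin D_x$, and $D_x$ contains exactly ten zeros of $f^*\omega$. They are nondegenerate zeros, and they are smooth points of $D_x$ by generic smoothness.

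On the normalization of $D_x$, the spaces $T_yX\cap T_xX$ form a line subbundle of $T_X$. The form $\omega$ gives a section of the dual of the quotient, with ten simple zeros. So the map
$$D_x\longrightarrow\ell_x,\qquad y\longmapsto\ell_x\cap\ell_y,$$
has degree $K_X\cdot D_x-10\ge5$.

The projection $\mathbb P(T_X)\to\mathbb P^4$ pulls back the cube of the hyperplane class to $K_X^2-c_2(X)=18$. By the above it has degree at least six onto its image $Y$. So $Y$ is a threefold of degree at most three.

The general hyperplane section $Y\cap\mathbb P(\omega^\perp)$ is an integral surface containing the lines $\ell_\nu$. It contains three coplanar lines but is not a plane, so it is a cubic. It is not a cone, since the lines are not concurrent. It is normal, since on a nonnormal cubic surface other than a cone, all but at most two lines meet at most three other lines (see [KLM24, sect. 5.3 and ex. 6.6]). The remaining singular cubic surfaces have fewer than $27$ lines [BW79]. So the section is smooth, and $Y$ is a cubic with isolated singularities.

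We conclude by the argument of [KLM24, sect. 7.6]. By [AK77], the Fano scheme $F$ of $Y$ is a local complete intersection surface with Hilbert polynomial $45\binom n2+6$. This is also $\chi(X,K_X^{n})$. The morphism $\gamma\colon X\to F$, $x\mapsto\ell_x$, satisfies $\gamma^*\mathcal O(1)=K_X$. It is finite, and birational onto its image by Lemma 6.2. Comparing degrees shows that $F$ is irreducible and generically reduced, hence integral. The injection $\mathcal O_F\to\gamma_*\mathcal O_X$ is then an isomorphism, as the two sheaves have the same Hilbert polynomial. So $F\simeq X$ is smooth, and $Y$ is smooth by [AK77, th. 4.2]. $\square$

### 6.2. Lifting to the Albanese variety

**Proposition 6.3.** *If $g=4$, then the Albanese morphism of $X$ is a nondivisible immersion whose group $G^*$ is $E_6$.*

Here the $H_\nu$ are conics of rank two. By Lemma 3.5(1), and since the neighbors of a weight span $\Lambda_{\mathbb Q}$, there is a triangle $\nu_1,\nu_2,\nu_3$ such that $H_{\nu_2}$ is nonzero on $N_{\nu_1}$. We abbreviate $\nu_i$ by $i$ in subscripts. Then $\det(sH_1+tH_2)$ is a nonzero multiple of $st(s-t)$. The pencil is therefore diagonalizable, and
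$$\Omega(A)/\mathbb C\omega=N_1\oplus N_2\oplus N_3,\qquad\operatorname{rk}(H_1-H_2)=3. \tag{6.1}$$

Let $\sigma_\pm\colon X\times X\to A$ be the maps $f(x)\pm f(y)$. They are generically finite, since by (6.1) the lines $\mathbb P(T_xX)$ are not concurrent, and they are not coplanar because $X$ generates $A$. Each map has at most one fiber of dimension two, by nondivisibility. So both are semismall.

We recall the decomposition theorem in this case [dCM02]. The sheaf $R\sigma_{\pm*}\mathbb C[4]$ is a direct sum indexed by the subvarieties $Z$ over which the general fiber has dimension $(4-\dim Z)/2$. The summand for $Z$ is the intersection complex of the permutation local system on the top-dimensional components of these fibers.

**Lemma 6.4.** *There is a unique prime divisor $\mathcal D\subset X\times X$ with $\sigma_+(\mathcal D)=-f(X)$, and the general fiber of $\sigma_+|_{\mathcal D}$ is irreducible. It is the closure of the image of $(x_i,x_j)$ for any $i\ne j$.*

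*Proof.* By (6.1), these closures are prime divisors that map onto $-f(X)$. The representation $V\otimes V$ has three irreducible summands. One is $V^\vee$, one has the weights $2\nu$, and one has the weights $\mu+\nu$ for skew $\mu,\nu$. By Corollary 3.4 we can choose such a pair with $T_\mu\ne T_\nu$, so that $\operatorname{rk}(H_\mu+H_\nu)\ge2$. By Lemma 3.2, the simple perverse sheaves for the last two summands are not supported in $-f(X)$.

A simple perverse sheaf with support $-f(X)$ is not negligible, as the Gauss map of $f(X)$ is dominant. So the permutation local system on $-f(X)$ is irreducible, hence of rank one. $\square$

**Lemma 6.5.** *There are $\alpha\in H^0(X,\Omega_X^1)$ and $\epsilon=\pm1$ such that $u=\mathrm{pr}_1^*\alpha+\epsilon\,\mathrm{pr}_2^*\alpha$ does not lie in $\sigma_-^*\Omega(A)$, and $u$ kills the kernel of $d\sigma_-$ at a general point of $\mathcal D$.*

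*Proof.* The sheaf $P_{\rm ad}$ is the only simple summand of $R\sigma_{-*}\mathbb C[4]$ with Euler characteristic $78$. Its support has even dimension, and this dimension is at least three by Proposition 5.1. So it is the intersection complex of a nontrivial irreducible summand $\rho\subset\sigma_{-*}\mathbb C$ over an open set $A^\circ$ where $\sigma_-$ is finite étale.

By uniqueness, the projector $e$ onto $\rho$ is real and commutes with the exchange of the factors of $X\times X$. It is a linear combination of étale correspondences of $\sigma_-^{-1}(A^\circ)$, so it acts on the holomorphic one-forms of $X\times X$. It kills $\sigma_-^*\Omega(A)$. Since $H^1(X\times X,\mathbb C)$ injects into $H^1(\sigma_-^{-1}(A^\circ),\mathbb C)$, the image of $e$ on it is $H^{-3}(A,P_{\rm ad})$. By Proposition 5.1, this is a real Hodge substructure of dimension two. So there is a nonzero holomorphic form $u$ with $eu=u$, unique up to scaling. It is an eigenvector for the exchange of factors, hence has the stated shape.

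By (6.1), $\sigma_-$ maps $\mathcal D$ onto a divisor $\Delta$, whose conormal variety contains $(x_{\nu_1-\nu_2},\omega)$. Now $\nu_1-\nu_2$ has square length four, so it is not a weight of the adjoint representation. By section 3.1 and Lemma 3.1, this conormal variety does not occur in the characteristic cycle of $P_{\rm ad}$. Thus $\rho$ has trivial local monodromy around $\Delta$.

Near a general point of $\mathcal D$, the map $\sigma_-$ has the form $(t_1^k,t_2,t_3,t_4)$, with $k\ge2$ because $T_1\cap T_2\ne0$. As $u$ is a section of $\rho\otimes\Omega^1_{A^\circ}$, it is invariant under the local deck transformations. So its coefficient of $dt_1$ vanishes along $\mathcal D$. $\square$

*Proof of Proposition 6.3.* At a general point $(x,y)\in\mathcal D$, let $t$ span $T_xX\cap T_yX$. Then $(t,t)$ spans $\ker d\sigma_-$, and $(t,-t)$ is tangent to the fiber of $\sigma_+|_{\mathcal D}$. So
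$$u'=\mathrm{pr}_1^*\alpha-\epsilon\,\mathrm{pr}_2^*\alpha$$
vanishes on the general fibers of $\sigma_+|_{\mathcal D}$.

Suppose $\epsilon=1$. The fibers are irreducible, so $u'|_{\mathcal D}$ is pulled back from a rational one-form on $-f(X)$. It is then both invariant and anti-invariant under the exchange of factors, hence zero. This gives $x_1^*\alpha=x_2^*\alpha=x_3^*\alpha$ on $\widetilde U$. This form kills each $N_i$, so it vanishes by (6.1). Then $\alpha=0$, a contradiction.

So $\epsilon=-1$ and $\alpha\notin\Omega(A)$. By Proposition 5.1, $\alpha$ and $\Omega(A)$ span $H^0(X,\Omega^1_X)$. Write $f=\varphi\circ a$ with an Albanese morphism $a\colon X\to J$ and a homomorphism $\varphi$. Then $a$ is a nondivisible immersion. We have just seen that the sum map $X\times X\to J$ contracts the general fibers of $\sigma_+|_{\mathcal D}$. So it maps $\mathcal D$ onto a surface $X'$ birational to $-f(X)$.

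This sum map is semismall, so the intersection complex of $X'$ is a summand of the convolution square of $a_*\mathbb C_X[2]$. Its direct image under $\varphi$ is a summand of $\delta_X*\delta_X$ with support $-f(X)$. By the proof of Lemma 6.4, it has Euler characteristic $27$. Thus $V\otimes V$ has a $27$-dimensional subrepresentation for the Tannaka group $G_a$ of $a$, and $G_a^*\neq\mathrm{SL}_{27}$.

Finally, $R\varphi_*$ commutes with convolution and preserves Euler characteristics. It therefore induces a tensor functor between the two Tannaka categories, and an inclusion
$$G_{\varphi\circ a}\subset G_a\subset\mathrm{GL}(V). \tag{6.2}$$
So $G_a^*$ contains $E_6$, and (1.1) leaves only $G_a^*=E_6$. $\square$

### 6.3. Proof of Theorem A

The implication (1) $\Rightarrow$ (2) follows from Corollary 4.2 and Propositions 5.1, 6.1 and 6.3.

Conversely, let $X$ be the Fano surface of $Y$. Up to translation, write $f=\varphi\circ a$ as above. Since $f$ is unramified, $\mathbb P(\ker d\varphi)$ misses $Y$. Hence $\dim\ker\varphi\le1$.

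A nonzero translation preserving $f(X)$ would lift to an automorphism of $X$ of finite order without fixed points. This automorphism acts trivially on $\mathrm{Lie}\,J/\ker d\varphi$, so it fixes a hyperplane of $\mathrm{Lie}\,J$ pointwise. The hyperplane contains a line of $Y$, and this line is a fixed point on $X$. So $f$ is nondivisible.

By (6.2) and [Krä16], we have $G^*\subset E_6$. The first two groups in (1.1) have rank greater than six. The third has no invariant cubic polynomial, since its only invariant trilinear form is alternating. Hence $G^*=E_6$. $\square$

## 7. Embeddings in abelian fourfolds

We now prove Theorem B, with the notation of section 1.3.

### 7.1. The criterion

The map $F\to J/E$ is injective if and only if $E\cap\Theta=\{0\}$. It is unramified if and only if $\mathbb P(\mathrm{Lie}\,E)$ misses $Y$. The second condition forces $\dim E=1$, and then $E$ meets $\Theta$ at the origin with multiplicity exactly three. Every component of $E$ meets the ample divisor $\Theta$. So, given the second condition, the first holds exactly when $E$ is connected and $\Theta\cdot E=3$.

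### 7.2. The Fermat cubic

Let $Y_0$ be the cubic $z_0^3+\dots+z_4^3=0$. Griffiths' residues [Gri69] identify $\mathrm{Lie}\,J$ with $\mathbb C^5$, equivariantly for the linear automorphisms of the equation that have determinant one. These act irreducibly, so the Hermitian form of $\Theta$ is a multiple of the standard one.

The section $z_0+z_1=0$ is a cone with vertex $[e_0-e_1]$ over a smooth plane cubic. Its lines form an elliptic curve $E'\subset F$, one of those studied in [Rou09]. The tangent direction of $E'$ in $J$ lies on all these lines, so it is $e_0-e_1$. We have $K_F\cdot E'=3$ and $3\Theta|_F\equiv2K_F$ [CG72], hence $\Theta\cdot E'=2$.

Let $\zeta$ be a primitive cube root of unity and put $\tau=\mathrm{diag}(\zeta,1,\zeta^2,1,1)$. Then
$$(1-\tau)(e_0-e_1)=(1-\zeta)e_0,$$
so $1-\tau$ multiplies the square length of this vector by $3/2$. Therefore $(1-\tau)^*\Theta$ has degree three on $E'$. The image of $E'$ is a translate of an elliptic curve $E\subset J$ with $\mathrm{Lie}\,E=\mathbb Ce_0$ and $\Theta\cdot E\le3$. Since $[e_0]\notin Y_0$, the origin already contributes three. So $E$ satisfies the criterion.

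### 7.3. Deformations

The ten-dimensional deformation space of $Y_0$ has tangent space $R_3$, where $R=\mathbb C[z_0,\dots,z_4]/(z_0^2,\dots,z_4^2)$. The germ $S$ over which $E$ persists is defined by the vanishing of four entries of a period matrix. By [Gri69], their differentials span the same space as the linear forms
$$R_3\longrightarrow R_5\simeq\mathbb C,\qquad q\longmapsto qz_0z_j\qquad(1\le j\le4).$$
These are independent. So $S$ is smooth of dimension six, and its tangent space is spanned by the monomials $z_0z_iz_j$. The criterion holds throughout $S$.

If $Y$ has no Eckardt point, then the normal bundle of $F\subset J$ is ample [KLM24, sect. 1.2]. So is its quotient, the normal bundle of $F\subset J/E$. An Eckardt point gives a reflection of order two preserving the cubic. For cubics near $Y_0$, this reflection is an element of $\mathrm{Aut}(Y_0)$ fixing the corresponding point of the deformation space.

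The reflections of order two of $Y_0$ exchange two coordinates, up to cube roots of unity. Each of them moves one of the monomials $z_0z_iz_j$, so none fixes $S$ pointwise. Hence the general member of $S$ has no Eckardt point. $\square$
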